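\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{geometry}
\title{Sharp Near Universality for Vertex Minimal Paper Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\newcommand{\V}[1]{\overrightarrow{#1}}

\begin{document}

\maketitle

\begin{abstract}
Doyle and Schwartz proved that their $8$-vertex pup tents realize every
flat torus outside two rays in moduli space, and left open whether pup
tents realize anything else. We prove that they do not. We also show
that the same triangulation, folded in another way, carries a single
continuous family of paper tori which misses only one of the two rays.
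The proofs use no computer calculations.
\end{abstract}

\begin{center}
\small
\emph{Something there is that doesn't love a wall...}\\[4pt]
-- Robert Frost
\end{center}

\section{Introduction}

\subsection{History and Context}

A {\it paper torus\/} is an embedded polyhedral torus in $\R^3$ whose
cone angles all equal $2\pi$. Its path metric makes it isometric to a
flat torus $\R^2/\Lambda$, which it is said to {\it realize\/}.
Burago and Zalgaller [{\bf BZ\/}] showed that every flat torus is
realized. Lazarus and Tallerie [{\bf LT\/}] showed that one
triangulation, with $1217$ vertices, serves for all of them.
Schwartz [{\bf S\/}] proved that the least possible number of vertices
of a paper torus is $8$.

Schwartz's examples use the {\it uniform triangulation\/}, with vertex
set $\Z/8$ and oriented triangles $(a,a+1,a+3)$ and $(a,a+3,a+2)$.
A {\it pup tent\/} is a paper torus on this triangulation with two
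further properties.
\begin{itemize}
\item The half-turn $\rho$ about the vertical axis preserves it and
exchanges vertex $j$ with vertex $7-j$.
\item The triangles lying in the boundary of its convex hull are exactly
$$127,\quad 124,\quad 245,\quad 235,\quad 356,\quad 056.$$
Following [{\bf DS\/}], we call these triangles {\it blue\/}.
\end{itemize}

Let $\cal X$ be the space of pup tents, and let $\Phi$ send a paper
torus to its point in the modular surface. The region
$${\cal I}=\{z=x+iy:\ y>0,\ \ 0<x<1/2,\ \ |z-1|>1\}$$
embeds in the modular surface as the complement of two rays. One ray
consists of the {\it rectangular\/} tori. The other consists of the
{\it sharp rhombic\/} tori, whose lattices are generated by two vectors
of equal length at an angle of at most $\pi/3$. The rays end at the
square and hexagonal tori.

The Near Universality Theorem of Doyle and Schwartz
[{\bf DS\/}, Theorem 1.1] gives a path connected set
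${\cal U}\subset{\cal X}$ with $\Phi({\cal U})={\cal I}$. Their fourth
remark on the theorem leaves open whether $\Phi({\cal X})={\cal I}$.

Later work reached the two rays with tori that are not symmetric.
Lander [{\bf L\/}] realized the square torus and its neighbors on the
uniform triangulation, and the hexagonal torus and its neighbors on the
triangulation with degrees $4,6,6,6,6,6,7,7$. Doyle, Lander, Schwartz,
and Trettel [{\bf DLST\/}] then proved that the latter triangulation
realizes every flat torus. They use two continuous families, covering
the parts $x\leq 1/6$ and $x\geq 1/6$ of moduli space, and they ask
whether one family can suffice. As far as we know, these papers leave
the question about $\Phi({\cal X})$ open.

\subsection{Main Results}

Our first result determines the range of the pup tents exactly.

\begin{theorem}[Sharpness]
$\Phi({\cal X})={\cal I}$. More precisely, in any pup tent the
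translations $L_1,L_2$ along the loops $1231$ and $1741$ satisfy
\begin{equation}
\label{walls}
0<2L_1\cdot L_2<\min(|L_1|^2,|L_2|^2).
\end{equation}
\end{theorem}

We prove Equation \ref{walls}, which gives $\Phi({\cal X})\subset{\cal I}$.
The opposite inclusion is the theorem of Doyle and Schwartz.

\begin{corollary}
A flat torus is realized by a pup tent if and only if it is neither
rectangular nor sharp rhombic.
\end{corollary}

Our second result says that the uniform triangulation itself does
better. Join $\cal I$ to its mirror image along the imaginary axis, to get
$${\cal D}=\{z=x+iy:\ y>0,\ \ |x|<1/2,\ \ |z-1|>1,\ \ |z+1|>1\}.$$

\begin{theorem}[One Ray]
There is a continuous family $\{T_z\}_{z\in{\cal D}}$ of paper tori on
the uniform triangulation such that $T_z$ is isometric to $\C/(\Z+z\Z)$.
\end{theorem}

\begin{corollary}
A single continuous family of $8$-vertex paper tori, on the uniform
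triangulation, realizes every flat torus that is not sharp rhombic.
\end{corollary}

\noindent
{\bf Remarks:\/}
\newline
(1) The Sharpness Theorem covers all pup tents. They need not be in
general position, or close to the golden valley of [{\bf DS\/}], and we
do not assume that $\cal X$ is connected.
\newline
(2) By the Sharpness Theorem, the rectangular members of our family are
not pup tents.
\newline
(3) Lander [{\bf L\/}] reports a family of plane foldings along the
whole rectangular ray, but proves there that paper tori exist only along
an initial segment of it. Our family may be related to his.
\newline
(4) We stop one ray short of answering the question in [{\bf DLST\/}].
We have not decided whether a single continuous family of $8$-vertex
paper tori can realize every flat torus, nor whether the uniform
triangulation realizes any sharp rhombic torus.

\subsection{Paper Organization}

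In \S 2 we prove the Sharpness Theorem. Each of the three inequalities
in Equation \ref{walls} reduces to comparing the angle between two
segments in the flat metric with their angle in space. The Three Pairs
Lemma makes these comparisons, using convexity on the unit sphere.

In \S 3 we prove the One Ray Theorem. We fold each torus onto a plane
hexagon, lift the vertices to get an embedding, and restore the metric
with the Implicit Function Theorem. This method comes from
[{\bf L\/}] and [{\bf DLST\/}], which build on [{\bf DS\/}].

\section{Good Fences}

\subsection{The Shape of a Pup Tent}

Let $T$ be a pup tent and let $K$ be its convex hull. Write the vertices
as $P_j=(p_j,w_j)\in\R^2\times\R$, so that $p_{7-j}=-p_j$ and
$w_{7-j}=w_j$. Let $d_{ij}=\det(p_i,p_j)$. The neighbors of vertex $a$,
in cyclic order, are
$$a+1,\quad a+3,\quad a+2,\quad a-1,\quad a-3,\quad a-2.$$

The axis meets $T$ exactly at the midpoints of the horizontal edges
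$25$, $34$, $16$, $07$. The lowest and highest of these four points lie
in $\partial K$, and the part of the axis strictly between them is
interior to $K$. The midpoint $M$ of $25$ lies in $\partial K$. After
reflecting, we may assume that $M$ is the lowest of the four, and that
the oriented triangles have outward normals.

For a point $(p,w)$ with $w<w_0$, define
$$\sigma(p,w)=\frac{\det(p,p_7)}{w_0-w},\qquad \sigma_j=\sigma(P_j).$$
The level sets of $\sigma$ are half-planes bounded by the line $07$, and
$\sigma\circ\rho=-\sigma$.

\begin{lemma}[Shape]
We have
$$w_2<w_3<w_1<w_0,\qquad d_{32}>0,\quad d_{31}>0,\qquad
0<\sigma_1<\sigma_2<\sigma_3.$$
\end{lemma}

\startproof
We use the Cycle Rule from [{\bf S\/}]. At a vertex in $\partial K$, the
directions pointing into $K$ form a closed disk, in which $T$ traces a
simple loop. So the edges of $T$ at this vertex which lie in
$\partial K$ have the same cyclic order in $T$ as in $\partial K$, up to
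reversal.

The blue triangles form a disk bounded by the octagon $2,7,1,4,5,0,6,3$.
The highest horizontal edge cuts the rest of $\partial K$ into two
pentagonal disks, exchanged by $\rho$. Triangulate the one containing
vertex $2$ by flat triangles, with no new vertices. Let $\Delta$ be the
triangle next to the highest edge. It is not a triangle of $T$, and it
does not have $12$ or $24$ as a side, since these edges are interior to
the blue disk. This leaves four cases.
\begin{itemize}
\item The highest edge is $16$ and $\Delta=163$. Around vertex $1$ the
order is $2,4,6,3$ in $\partial K$, but $2,4,3,6$ in $T$.
\item The highest edge is $34$ and $\Delta=347$, so that
$430\subset\partial K$ as well. Around vertex $3$ the order is $2,6,0,4$
in $\partial K$, but $2,6,4,0$ in $T$.
\item The highest edge is $07$ and $\Delta=076$. Around vertex $7$ the
order is $1,0,6,2$ in $\partial K$, but $1,6,0,2$ in $T$.
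\item The highest edge is $07$ and $\Delta=073$.
\end{itemize}
Only the last case obeys the Cycle Rule. Comparing with the blue
triangle $(7,2,1)$, we see that $(7,0,3)$ is the outward orientation of
$\Delta$. Its normal has vertical component $2d_{37}$. Hence $\sigma_3>0$.
The plane of $\Delta$ supports $K$, and it does not contain $P_2$ because
$027\not\subset\partial K$. Hence $\sigma_2<\sigma_3$.

The triangles $(2,3,5)$, $(1,4,3)$, $(6,1,0)$, $(7,0,2)$ contain the four
points on the axis. Their normals have vertical components
$$-2d_{32},\qquad 2d_{31},\qquad -2d_{17},\qquad 2d_{27}.$$
None of these vanishes, since a vertical one of these triangles would
overlap its image under $\rho$. So the axis crosses $T$ transversally,
and from bottom to top the signs are $-,+,-,+$. In particular
$d_{32}>0$ and $d_{27}>0$.

The plane of a blue triangle $(a,b,c)$ supports $K$. For
$t\in[w_2,w_0]$ this gives
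\begin{equation}
\label{support}
d_{bc}(t-w_a)+d_{ca}(t-w_b)+d_{ab}(t-w_c)\leq 0,
\end{equation}
with equality only if the plane meets the axis at height $t$. For
$(1,2,4)$ and $t=w_3$ this reads
$$d_{32}(w_3-w_1)\leq d_{31}(w_3-w_2).$$
If $w_1<w_3$, then $34$ is the third crossing, so $d_{31}<0$, a
contradiction. Hence $w_3<w_1$, and then $d_{31}>0$ and $d_{17}>0$.
Finally, Equation \ref{support} for $(7,2,1)$ and $t=w_0$ says that
$\sigma_1\leq\sigma_2$. Equality would put $027$ in $\partial K$.
\endproof

\subsection{Proof modulo the Three Pairs Lemma}

Let $\phi:\R^2\to T$ be the universal covering map. An {\it arrow\/} is
an ordered pair $(X,X')$ of points of $\R^2$, up to deck translation. It
has a {\it flat vector\/} $X'-X$ and a {\it space vector\/}
$\phi(X')-\phi(X)$. For arrows $a$ and $b$, define
$$W(a,b)=(\hbox{dot product of flat vectors})-(\hbox{dot product of space vectors}).$$
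The pairing $W$ is additive under concatenation of arrows, and changes
sign when one arrow is reversed. It vanishes when $a$ and $b$ lie in the
same triangle.

Each oriented segment $AB$ in a triangle of $T$ gives an arrow $\V{AB}$.
We need one more arrow. Let $\V{1M}$ be $\V{12}$ followed by $\V{2M}$.

\begin{lemma}[Three Pairs]
In any pup tent,
$$W(\V{21},\V{30})\leq 0,\qquad W(\V{16},\V{70})\leq 0,\qquad
W(\V{1M},\V{70})\leq 0.$$
\end{lemma}

We first deduce the Sharpness Theorem. Put the origin of $\R^2$ over
$M$, on a lifted edge $Q_2Q_5$. Let $Q_0,Q_1,Q_3,Q_4,Q_7$ be the other
neighbors of $Q_2$. The map $\rho$ preserves the orientation of $T$ and
fixes $M$, so it lifts to $X\mapsto -X$.

The translations $L_1,L_2$ form a basis of the lattice; see
[{\bf DS\/}, \S 2.3]. Put $e_k=L_k/2$. Following edges around the two
loops, and using the symmetry, we get $Q_5=-Q_2$, $Q_4=-Q_3$, and
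$Q_7=2e_2-Q_0$. The lifts of vertices $3,0,6$ adjacent to $Q_1$ are
$$Q_3-2e_1,\qquad Q_0-2e_1,\qquad 2e_2-2e_1-Q_1.$$
So the points $\pm e_1$, $e_2-e_1$, $e_2$ lie over the midpoints of
$34$, $16$, $07$ respectively. Define
$$E=|e_1|^2,\qquad F=e_1\cdot e_2,\qquad G=|e_2|^2,$$
$$h_1=w_3-w_2,\qquad h_2=w_1-w_3,\qquad h_3=w_0-w_1.$$

Vertex $3$ shares a triangle with $M$, and also with the midpoint of
$34$. Its squared distances to these points are $|p_3|^2+h_1^2$ and
$|p_3|^2$. Similar statements hold for vertices $1$ and $0$. Thus
\begin{align}
|Q_3|^2-|Q_3-e_1|^2&=h_1^2, \label{I1}\\
|Q_1+e_1|^2-|Q_1+e_1-e_2|^2&=h_2^2, \label{I2}\\
|Q_0-e_1-e_2|^2-|Q_0-e_2|^2&=h_3^2. \label{I3}
\end{align}

\noindent
{\bf The First Wall:\/}
Adding Equations \ref{I1} and \ref{I3} gives
$$2F=h_1^2+h_3^2+(Q_0-Q_3)\cdot L_1.$$
The loop $1231$ has space vector $0$, and each of the edges $23$ and $31$
shares a triangle with $30$. So the last term equals
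$W(\V{30},\V{12})\geq 0$. Hence $F>0$.

\medskip
\noindent
{\bf The Second Wall:\/}
The flat vector of $\V{61}$ is $2U$, where $U=Q_1+e_1-e_2$. Expanding
gives
$$E-2F=U\cdot L_1+\big(|Q_1|^2-|Q_1+e_1|^2\big).$$
The loop $7017$ also has translation $L_1$, and each of the edges $01$
and $17$ shares a triangle with $61$. So
$2U\cdot L_1=W(\V{61},\V{70})\geq 0$. Since $\phi$ does not increase
distances,
$$|Q_1|^2\geq |P_1-M|^2=|p_1|^2+(h_1+h_2)^2>|p_1|^2+h_2^2=|Q_1+e_1|^2.$$
Hence $E>2F$.

\medskip
\noindent
{\bf The Third Wall:\/}
Equation \ref{I2} gives
$$G-2F+h_2^2=2Q_1\cdot e_2=2Q_1\cdot Q_7+Q_1\cdot(Q_0-Q_7).$$
We have $|Q_1-Q_7|=|P_1-P_7|$, while $|Q_j|\geq|P_j-M|$. Therefore
$$Q_1\cdot Q_7\geq(P_1-M)\cdot(P_7-M).$$
The third inequality in the Three Pairs Lemma says that
$$Q_1\cdot(Q_0-Q_7)\geq(P_1-M)\cdot(P_0-P_7).$$
Combining these,
$$G-2F+h_2^2\geq(P_1-M)\cdot(P_0+P_7-2M)=2(h_1+h_2)(h_1+h_2+h_3)>h_2^2.$$
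Hence $G>2F$.

\medskip
This proves Equation \ref{walls}. Equivalently, $L_2/L_1$ or its complex
conjugate lies in $\cal I$. Reversing orientation replaces a modulus $z$
by $1/\overline z$, and this map preserves $\cal I$. So
$\Phi({\cal X})\subset{\cal I}$, and the Sharpness Theorem follows.

\subsection{Comparing Angles}

From now on, angles $\angle(a,b)\in[0,\pi]$, cones, and linear
combinations refer to space vectors. Suppose that the flat vectors of
$a$ and $b$ make a signed angle $\pm\Theta$. If $a$ and $b$ each lie in a
triangle, then $W(a,b)=|a||b|(\cos\Theta-\cos\angle(a,b))$. So
$W(a,b)\leq 0$ provided that
\begin{equation}
\label{test}
\angle(a,b)\leq\Theta\leq 2\pi-\angle(a,b).
\end{equation}

We compute $\Theta$ along a {\it route\/}, a sequence of arrows in which
consecutive terms lie in a common triangle. Each step turns the flat
vector through the angle between the two space vectors, with a sign read
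off from the oriented triangle. Here are the routes we need, with $Y$ any
point in the interior of the edge $24$.
\begin{align*}
\hbox{(A)}\quad& \V{03}\xrightarrow{+}\V{13}\xrightarrow{-}\V{14}\xrightarrow{-}\V{12}\\
\hbox{(B)}\quad& \V{21}\xrightarrow{-}\V{24}\xrightarrow{-}\V{25}\xrightarrow{-}\V{23}\xrightarrow{-}\V{30}\\
\hbox{(C)}\quad& \V{70}\xrightarrow{-}\V{27}\xrightarrow{+}\V{17}\xrightarrow{-}\V{16}\\
\hbox{(D)}\quad& \V{70}\xrightarrow{-}\V{27}\xrightarrow{+}\V{12}\xrightarrow{+}\V{1Y}\\
\hbox{(E)}\quad& \V{70}\xrightarrow{-}\V{27}\xrightarrow{+}\V{12}\xrightarrow{+}\V{24}\xrightarrow{-}\V{YM}
\end{align*}

We will use the fact that a convex spherical polygon has perimeter at
most $2\pi$, and the following consequence.

\begin{lemma}[Cone]
Let $s,t,u$ be linearly independent, and let $X\neq 0$ lie in the cone
they span. Let $a$ and $b$ be nonzero vectors in the cones spanned by
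$s,X$ and by $X,u$ respectively. Then Equation \ref{test} holds for
$$\Theta=\angle(s,t)+\angle(t,u)-\angle(s,a)-\angle(b,u).$$
\end{lemma}

\startproof
The direction of $X$ lies in the spherical triangle $stu$, so
$$\angle(s,a)+\angle(a,b)+\angle(b,u)\leq\angle(s,X)+\angle(X,u)
\leq\angle(s,t)+\angle(t,u).$$
This is the first inequality. Also
$\angle(a,b)\leq\angle(a,s)+\angle(s,u)+\angle(u,b)$. So
$\Theta+\angle(a,b)$ is at most the perimeter of $stu$.
\endproof

\subsection{Proof of the Three Pairs Lemma}

We use two affine functions on $\R^3$. The first,
$$\ell(p,w)=\sigma_2(w_0-w)-\det(p,p_7),$$
vanishes on the plane $027$. Below the height $w_0$ it equals
$(\sigma_2-\sigma)(w_0-w)$. By the Shape Lemma,
$$\ell(P_3)<0<\ell(P_1)<\ell(P_6),\qquad \ell(P_4)>0.$$
The second, $D$, is a nonzero affine function which vanishes on the plane
$127$ and is nonnegative on $K$. We have $D(P_0)>0$ because $027$ is not
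blue, and $D(P_6)>0$ because the midpoint of $16$ is interior to $K$.

\medskip
\noindent
{\bf The First Pair:\/}
The midpoint of $34$ is interior to $K$, so $P_3$ is not in the plane
$124$. Let $b_1,b_2,b_3,b_4$ be the barycentric coordinates of $P_0$ with
respect to $P_1,P_2,P_3,P_4$. We claim that $b_2\leq 0$ and $b_4\leq 0$.

The plane $134$ is the graph of the function
$p\mapsto w_3+h_2\det(p_3,p)/d_{31}$. This exceeds $w_3$ at $p_2$, and is
less than $w_3$ at $p_0$. So the plane separates $P_2$ from $P_0$, and
$b_2<0$.

Since $\ell(P_3)<0<\ell(P_1)$, the edge $13$ crosses the plane $027$ at a
point
$$Z=c_0P_0+c_2P_2+c_7P_7,\qquad c_0+c_2+c_7=1.$$
The height of $Z$ is strictly between $w_2$ and $w_0$, so $c_2>0$ and
$c_0+c_7>0$. Also $c_0\geq 0$, because $D(Z)\geq 0$. As $T$ is embedded,
$Z$ is not in the triangle $027$. Hence $c_7<0<c_0$. Now let
$$f(X)=\det(P_2-P_1,P_3-P_1,X-P_1).$$
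The triangles $(1,2,4)$ and $(7,2,1)$ are blue and outwardly oriented, so
$f(P_4)>0$ and $f(P_7)\leq 0$. From $0=f(Z)=c_0f(P_0)+c_7f(P_7)$ we get
$f(P_0)\leq 0$. Hence $b_4\leq 0$, proving the claim.

Suppose first that $b_3\leq 1$. Then
$$\V{03}=(1-b_3)\V{13}-b_4\V{14}-b_2\V{12}$$
lies in the cone spanned by $s=\V{13}$, $t=\V{14}$, $u=\V{12}$. Apply the
Cone Lemma to Route A, with $a=X=\V{03}$ and $b=u$. We get
$W(\V{21},\V{30})=W(\V{03},\V{12})\leq 0$.

Now suppose that $b_3>1$. The triangles $124$, $245$, $235$ are
consecutive in $\partial K$. So the directions of
$\V{21},\V{24},\V{25},\V{23}$ form a convex spherical quadrilateral. The
vector
$$\V{30}=b_1\V{21}+b_4\V{24}+(b_3-1)\V{23}$$
lies on or beyond the side of this quadrilateral in the plane $123$. It
points to the inner side of the plane $124$, because $b_3>1$. It points
weakly to the inner side of the plane $235$, because $P_0\in K$. These
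planes carry the two adjacent sides, so adjoining $\V{30}$ gives a convex
pentagon. The angle $\Theta$ along Route B is the total length of four
sides of the pentagon, and $\angle(\V{21},\V{30})$ is the length of the
fifth. Equation \ref{test} follows.

\medskip
\noindent
{\bf The Second Pair:\/}
The vector
$$X=\ell(P_1)\V{16}+\big(\ell(P_6)-\ell(P_1)\big)\V{17}$$
is parallel to the plane $027$, so it is a combination of $\V{70}$ and
$\V{27}$. It points upward, so the coefficient of $\V{27}$ is positive.
The function $D$ increases along it, so the coefficient of $\V{70}$ is
positive. Thus the spherical arcs from $\V{70}$ to $\V{27}$ and from
$\V{17}$ to $\V{16}$ cross at $X$. By the triangle inequality,
$$\angle(\V{70},\V{27})+\angle(\V{17},\V{16})\geq
\angle(\V{27},\V{17})+\angle(\V{70},\V{16}).$$
This is the first half of Equation \ref{test} for Route C. For the second
half, note that $\Theta\leq\angle(\V{70},\V{17})+\angle(\V{17},\V{16})$,
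and use the perimeter bound for the triangle $\V{70},\V{17},\V{16}$.

\medskip
\noindent
{\bf The Third Pair:\/}
Since $\sigma_4<\sigma_1<\sigma_2$, there is a point $Y$ interior to the
edge $24$ with $\sigma(Y)=\sigma_1$. It lies in the plane $017$, and its
height $w_Y$ satisfies $w_2<w_Y<w_1$. The arrow $\V{1M}$ is $\V{1Y}$
followed by $\V{YM}$. We show that both pieces pair nonpositively with
$\V{70}$.

First we check that $D(P_4)>0$. Otherwise $Y$ lies on the line $17$, and
so $P_1$ is interior to the triangle $P_2P_4P_7$. The two blue angles at
vertex $1$ then add up to $2\pi-\angle(\V{14},\V{17})$. By flatness, the
other four angles add up to $\angle(\V{14},\V{17})$. This forces $P_3$
into the plane $124$, which is false. So $D(P_4)>0$, and
$\V{27},\V{12},\V{24}$ are linearly independent.

In the plane $017$, write $\V{70}=\alpha\V{17}+\beta\V{1Y}$. Applying $D$
shows that $\beta>0$, and then comparing heights shows that $\alpha>0$.
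Thus
\begin{equation}
\label{incone}
\V{70}=\alpha\V{27}+\alpha\V{12}+\beta\V{1Y}.
\end{equation}
Apply the Cone Lemma to Route D, with $(s,t,u)=(\V{27},\V{12},\V{1Y})$,
$a=X=\V{70}$, and $b=u$. We get $W(\V{1Y},\V{70})\leq 0$.

For the other piece, use the basis $(s,t,u)=(\V{27},\V{12},\V{24})$. By
Equation \ref{incone}, all three coordinates of $\V{70}$ are positive. The
$s$-coordinate of $\V{YM}$ is nonnegative, because the plane $124$
supports $K$. Also
$$\ell(Y)=(\sigma_2-\sigma_1)(w_0-w_Y)<\sigma_2(w_0-w_2)=\ell(M).$$
Since $\ell(P_4)>0$, there is some $k>0$ for which $X=\V{YM}-k\V{24}$ is
parallel to the plane $027$. Write
$$X=\gamma\V{70}-\delta\V{27}.$$
The vector $X$ points downward, so $\delta>0$. Its $s$-coordinate is
nonnegative, so $\gamma>0$. Its other two coordinates are therefore
positive. Thus $X$ lies in the cone of $s,t,u$. Moreover $\V{70}$ lies in
the cone of $s,X$, and $\V{YM}$ lies in the cone of $X,u$. The Cone Lemma,
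applied to Route E, gives $W(\V{YM},\V{70})\leq 0$.

This completes the proof of the Three Pairs Lemma.

\section{A Gap in the Wall}

\subsection{The Folded Tori}

Let $z=x+iy\in{\cal D}$, and let $\Lambda$ be generated by $e=(1,0)$ and
$\tau=(x,y)$. We have $y^2+x^2>2|x|$. So we can choose $b$, continuously
in $z$, with
$$|x|<b\leq 1/2,\qquad R:=y^2+b^2>2b.$$
Define
$$g=b+x,\qquad q=b-x,\qquad \lambda=\frac{g}{4b},\qquad m=\tau-ge.$$
Then $g,q\in(0,1)$ and $\lambda\in(0,1/2)$. Also $m\cdot e=-b$ and
$|m|^2=R$.

We describe points $p$ of the plane by the linear coordinates
$\xi=2p\cdot e$ and $\eta=2p\cdot m$. In these coordinates, let
\begin{equation}
\label{points}
\begin{array}{lll}
p_0=(0,R), & p_1=(0,g), & p_2=(1-q,R),\\[4pt]
p_3=\big(1,R-\frac{q}{1-\lambda}\big), & p_4=(1,0), & p_5=(g-2b\lambda,\lambda R),\\[4pt]
p_6=\frac12(p_0+p_3), & p_7=(g,0). &
\end{array}
\end{equation}
Both $g$ and $q/(1-\lambda)$ are less than $2b$, and hence less than $R$.
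So $0,1,7,4,3,2$ are the vertices, in order, of a strictly convex hexagon.
The point $p_5$ is interior to the triangle $p_0p_1p_7$.

This configuration is derived from the foldings in
[{\bf DLST\/}, \S 3.1]. We set their parameter $u$ to zero, which merges
two of their vertices. We then put a new vertex $p_6$ on a crease and
retriangulate.

\subsection{Unfolding}

Let $r_{ij}$ be the Euclidean reflection in the line $p_ip_j$. We have
$$r_{34}(p)=p+(1-\xi(p))e,\qquad \xi(e)=2,\qquad \xi(m)=-2b.$$
The reflection in a line $\eta+t\xi=c$ is
$$p\mapsto p-\frac{\eta(p)+t\xi(p)-c}{R-2bt+t^2}\,(m+te).$$
Substituting Equation \ref{points}, and using $g+q=2b$, gives this table.
$$
\begin{array}{c|c|l}
\hbox{line} & t & \hbox{images}\\ \hline
14 & g & p_2\mapsto p_2-\tau\\
17 & 1 & p_2\mapsto p_2-m-e\\
47 & 0 & p_2\mapsto p_2-m,\quad p_5\mapsto p_5-\lambda m\\
02 & 0 & p_7\mapsto p_7+m,\quad p_5\mapsto p_5+(1-\lambda)m\\
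23 & 1/(1-\lambda) & p_5\mapsto p_5+(1-\lambda)m+e\\
03 & q/(1-\lambda) & p_5\mapsto p_5+(1-\lambda)m+qe
\end{array}
$$
Now set $Q_j=p_j$ for $j=0,1,2,3,4$, and
$$Q_5=p_5-\lambda m+(1-g)e,\qquad Q_6=p_6+e/2,\qquad Q_7=p_7+(1-g)e.$$
We group the $16$ triangles into $8$ {\it sheets\/}, and unfold each sheet
by one isometry. The last column below follows from the previous table.
$$
\begin{array}{l|l|l}
\hbox{sheet} & \hbox{isometry} & \hbox{unfolded vertices}\\ \hline
013,\ 023,\ 134 & \hbox{identity} & Q_0,\ Q_1,\ Q_2,\ Q_3,\ Q_4\\
016,\ 167,\ 346,\ 467 & r_{34} & Q_0+e,\ Q_1+e,\ Q_3,\ Q_4,\ Q_6,\ Q_7\\
124 & r_{14} & Q_1,\ Q_2-\tau,\ Q_4\\
027,\ 057 & r_{02} & Q_0,\ Q_2,\ Q_5+\tau-e,\ Q_7+\tau-e\\
235 & r_{23} & Q_2,\ Q_3,\ Q_5+\tau\\
127 & r_{34}r_{17} & Q_1+e,\ Q_2+e-\tau,\ Q_7\\
245,\ 457 & r_{34}r_{47} & Q_2-\tau,\ Q_4,\ Q_5,\ Q_7\\
056,\ 356 & r_{34}r_{03} & Q_0+e,\ Q_3,\ Q_5+\tau,\ Q_6
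\end{array}
$$

The two unfolded copies of any edge differ by an element of $\Lambda$. So
the table defines a piecewise affine map from the abstract torus to
$\R^2/\Lambda$. This map is onto on fundamental groups, since both $e$ and
$\tau$ arise from loops.

Within one sheet the triangles are nondegenerate and do not overlap. Each
sheet after the first is attached to an earlier one along the line of its
last listed reflection, and before unfolding the two lie on the same side
of this line. Hence all the unfolded triangles have the same orientation.
Our map is therefore a branched cover of a torus by a torus. Such a map
is unbranched, and so ours is a homeomorphism. This remains true if we
perturb the points $Q_j$ slightly.

\subsection{Proof modulo Two Lemmas}

\begin{lemma}[Lifting]
There are heights $w_0,\ldots,w_7$, depending continuously on
$z\in{\cal D}$, for which the polyhedral torus with vertices $(p_j,w_j)$
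is embedded.
\end{lemma}

Fix $z$, and now treat the $32$ coordinates of the $p_j$ and $Q_j$ as
unknowns. Each edge $ij$ has an unfolded vector $Q_i-Q_j+\mu_{ij}$, with
$\mu_{ij}\in\Lambda$ given by the table. We impose the $24$ equations
\begin{equation}
\label{edges}
|Q_i-Q_j+\mu_{ij}|^2=|p_i-p_j|^2+\epsilon^2(w_i-w_j)^2.
\end{equation}
We also impose $8$ affine conditions: $Q_4=p_4$, $(Q_1-p_1)\cdot\tau=0$,
and the quantities $p_4$, $\eta(p_5)$, $\xi(p_6)$, $\xi(p_7)$ keep their
values from Equation \ref{points}. The points above solve this system when
$\epsilon=0$.

\begin{lemma}[Rank]
At this solution the $32\times 32$ Jacobian is invertible.
\end{lemma}

By the Implicit Function Theorem, the system has a solution
$p_j(z,\epsilon),Q_j(z,\epsilon)$ for small $\epsilon$. By local
uniqueness, this solution is defined and continuous on a neighborhood of
${\cal D}\times\{0\}$.

Embeddedness is an open condition. So, for $\epsilon$ small, locally
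uniformly in $z$, the torus with vertices $(p_j(z,\epsilon),w_j)$ is
embedded. As observed in [{\bf L\/}] and [{\bf DLST\/}], we may then scale
vertically: for $\epsilon>0$ the torus with vertices
$(p_j(z,\epsilon),\epsilon w_j)$ is embedded too. By Equation \ref{edges},
its triangles are congruent to those of a triangulation of $\R^2/\Lambda$.
Taking $\epsilon$ to be a sufficiently small positive continuous function
of $z$ gives the family $T_z$. This proves the One Ray Theorem.

\subsection{Proof of the Lifting Lemma}

Say that two triangles meet {\it properly\/} if their intersection is the
simplex spanned by their common vertices. This is an open condition. We
start with $w_5=1$ and all other heights $0$. We then raise the vertices
$6$, $7$, $2$ in turn.

\medskip
\noindent
{\bf Step 1:\/}
Let $\Pi$ be the pyramid with apex $5$ over the hexagon. The triangles
$057,457,245,235$ form the cone from $5$ over the simple path $0,7,4,2,3$.
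They lie in $\Pi$ and meet each other properly. The link of $6$ is the
simple loop $3,4,7,1,0,5$, which consists of edges of $\Pi$. Raise $6$
above the planes of all the lateral faces of $\Pi$. The six triangles at
$6$ then form an embedded cone which meets $\Pi$ only along this loop. So
the ten triangles containing $5$ or $6$ meet each other properly.

\medskip
\noindent
{\bf Step 2:\/}
Add the triangles $027$ and $127$, which lie in the base plane. The
previous ten triangles meet this plane only in vertices and in the edges
$07,74,42,23,34,71,10$. As the hexagon is convex, the only improper pairs
are $(127,027)$ and $(127,057)$. Raise $7$ slightly. The plane of $127$
tilts about the line $12$, which separates $p_0$ from $p_7$. So $0$ and
$5$ lie strictly above this plane, and both pairs become proper.

\medskip
\noindent
{\bf Step 3:\/}
Add $124$. The previous twelve triangles now meet the base plane only in
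vertices and in the edges $12,24,02,23,34,10$. So they meet $124$ properly.

\medskip
\noindent
{\bf Step 4:\/}
Raise $2$ by a much smaller amount, and add $013,134,023$. The first two
tile the quadrilateral $0143$ in the base plane. The other triangles meet
this plane only in vertices and sides of the quadrilateral. The plane of
$023$ tilts about the line $03$, and the five remaining vertices lie
strictly above it. So all $16$ triangles meet properly.

\medskip
At each step the required bound on the new height is locally uniform in
$z$. Hence we can choose the heights continuously.

\subsection{Proof of the Rank Lemma}

Consider a deformation which satisfies the system, with $\epsilon=0$, to
first order. Every statement below is meant to first order. The vectors
$e,\tau,m$ and the numbers $b,g,q,R$ stay fixed. We must show that no
point moves.

The triangles are nondegenerate, so each one is still unfolded by an
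isometry. Isometries of adjacent triangles still agree, or still differ by
the reflection in the common edge. The conditions on $Q_4$ and $Q_1$ keep
the first isometry equal to the identity, since the edge $14$ is
perpendicular to $\tau$. So the table of sheets remains valid, with
$r_{ij}$ the reflection in the moving line $p_ip_j$. In particular
$Q_j=p_j$ for $j\leq 4$.

The second row says that $r_{34}$ sends $p_0$ and $p_1$ to $p_0+e$ and
$p_1+e$. As $p_4$ is fixed, $r_{34}$ is unchanged, and
$$\xi(p_0)=\xi(p_1)=0,\qquad \xi(p_3)=1,\qquad Q_7=p_7+(1-g)e.$$
By the third row, the line $14$ is perpendicular to $\tau$. So $p_1$ is
fixed.

Write $\xi(p_2)=1-q+s$. The sixth and seventh rows give
$$r_{17}(p_2)=p_2-m-(1+s)e,\qquad r_{47}(p_2)=p_2-m-se.$$
So the lines $17$ and $47$ are perpendicular to $m+(1+s)e$ and $m+se$
respectively. That is,
$$\eta(p_7)+sg=0,\qquad \eta(p_7)+s(g-1)=0.$$
Hence $s=0$ and $p_7$ is fixed.

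The fourth row gives $r_{02}(p_7)=p_7+m$. So the line $02$ is fixed, and
with it $p_0$ and $p_2$. Comparing the expressions for $Q_5$ in the fourth
and seventh rows, we get
$$\xi(p_5)=g-2b\,\eta(p_5)/R.$$
So $p_5$ and $Q_5$ are fixed.

By the fifth row, the line $23$ is the perpendicular bisector of the fixed
points $p_5$ and $Q_5+\tau$. It meets the line $\xi=1$ transversally, so
$p_3$ is fixed. Finally, the second and last sheets share both of the
edges $06$ and $36$, so $r_{06}=r_{36}$. Thus $p_6$ stays on the line $03$,
and its $\xi$-coordinate pins it down. Then $Q_6=r_{34}(p_6)$ is fixed as
well. This completes the proof.

\section{References}

\setlength{\parskip}{0.8\baselineskip}

\noindent
[{\bf BZ\/}] Y. D. Burago and V. A. Zalgaller,
{\it Isometric piecewise-linear embeddings of two-dimensional manifolds
with a polyhedral metric into $\R^3$\/}, Algebra i Analiz 7(3),
pp 76--95 (1995)

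\noindent
[{\bf DLST\/}] P. G. Doyle, F. Lander, R. E. Schwartz, S. Trettel,
{\it A Universal $8$-Vertex Origami Torus Triangulation\/},
arXiv 2611.21909 (2026)

\noindent
[{\bf DS\/}] P. Doyle and R. E. Schwartz,
{\it Collapsibility and Near Universality for Vertex Minimal Paper Tori\/},
arXiv 2510.12623 (2025)

\noindent
[{\bf L\/}] F. Lander,
{\it The two most symmetric flat tori as eight-vertex paper tori\/},
arXiv 2609.10703 (2026)

\noindent
[{\bf LT\/}] F. Lazarus and F. Tallerie,
{\it A Universal Triangulation for Flat Tori\/},
Discrete and Computational Geometry 71, pp 278--307 (2024)

\noindent
[{\bf S\/}] R. E. Schwartz, {\it Vertex-Minimal Paper Tori\/},
arXiv 2507.14998 (2025)

\end{document}
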